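# A short proof of the Parnovski–Shterenberg expansion of the integrated density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parnovski and Shterenberg proved that the integrated density of states of $-\Delta+b$ on $\mathbb R^d$ has a complete high-energy expansion, for smooth periodic $b$ and for a large class of almost periodic $b$. We give a short proof. After a truncation in frequency, the integrated density of states is exactly a convergent series at high energy, by the Paley–Wiener theorem. An elementary resolvent estimate shows that the truncation is harmless. Two of the four original hypotheses are not needed, and the expansion holds for every real trigonometric polynomial $b$.

## 1. Introduction

Let $\mathcal A$ be the algebra of smooth functions on $\mathbb R^d$ which, together with all their derivatives, are Bohr almost periodic. Let $\mathbf M$ denote the mean value. Fix a real $b\in\mathcal A$, and put $\beta=\|b\|_\infty$ and $H=-\Delta+b$. The integrated density of states is
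$$
N(\lambda)=\lim_{r\to\infty}(2r)^{-d}\,\#\{\text{Dirichlet eigenvalues of $H$ in $[-r,r]^d$ that are}\le\lambda\}.
$$
The limit exists outside a countable set, and we take $N$ right-continuous. By monotonicity, this convention does not affect the asymptotics.

### Known results

A complete expansion $N(\lambda)\sim\sum_j c_j\lambda^{d/2-j}$ was obtained for $d=1$ by Shenk and Shubin [ShSh] for periodic $b$, and by Savin [Sa] for almost periodic $b$. Parnovski and Shterenberg obtained it for periodic $b$ and $d=2$ in [PS09]. The main theorem of their paper [PS12] gives it in every dimension under four conditions:

- Condition A says that any $d$ elements of the group generated by the frequencies of $b$ generate a discrete group.
- Conditions B and C are approximation and Diophantine conditions, recalled below.
- Condition D bounds the covolumes of certain lattices from below.

The coefficients are determined by the heat invariants [HP, KP].

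The proof in [PS12] uses a pseudodifferential gauge transform, a decomposition into resonance zones, and the evaluation of singular integrals over those zones. The method was extended to other operators in [MPS, LMPPS]. It was extended to the spectral function in [PS16], where the result is stated under Conditions A, B and C.

The simplest earlier proof that I know is Ivrii's [Iv]. It assumes A–D and keeps the gauge transform and the resonance zones. It replaces the integrals by long-time semiclassical propagation of singularities and a Tauberian argument. For $d=1$, Galkowski, Parnovski and Shterenberg [GPS] treat all potentials that are bounded together with all their derivatives. These later papers also cover more general operators or pointwise asymptotics, which we do not consider.

### The result

As in [PS12], the frequency set $\Theta$ of a trigonometric polynomial $\sum_{\theta\in\Theta}v_\theta e^{i\theta\cdot x}$ is taken to be finite and symmetric and to contain $0$. Some coefficients may vanish. We write $\Theta_n=\Theta+\dots+\Theta$ ($n$ terms) and $\Theta_0=\{0\}$.

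**Hypothesis (H).** For every $n\in\mathbb N$ and every sufficiently large $R$, there is a real trigonometric polynomial $v$, with frequency set $\Theta$, such that:

- **(H1)** $\|b-v\|_\infty\le R^{-n}$;
- **(H2)** $|\theta|\le R$ for all $\theta\in\Theta_n$;
- **(H3)** $\operatorname{dist}(\theta,V)\ge R^{-1}$ whenever $V$ is the linear span of a (possibly empty) subset of $\Theta_n$ and $\theta\in\Theta_n\setminus V$.

**Theorem.** *Let $b\in\mathcal A$ be real and satisfy (H). There are real numbers $c_j$, with $c_0=(4\pi)^{-d/2}/\Gamma(\frac d2+1)$, such that for every $K\in\mathbb N$*
$$
N(\lambda)=\sum_{j=0}^{K-1}c_j\lambda^{d/2-j}+O(\lambda^{d/2-K})\qquad(\lambda\to\infty).
$$

**This contains the main theorem of [PS12].** Conditions B and C of that paper give the following. For all $k,\tilde k\in\mathbb N$ and all large $\rho$, there is a trigonometric polynomial $v$ with frequency set $\Theta$ such that:

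- $\|b-v\|_\infty<\rho^{-k}$, and $|\theta|\le\rho^{1/k}$ on $\Theta$;
- nonzero elements of $\Theta_{\tilde k}$ have length at least $\rho^{-1/k}$;
- if two subspaces are spanned by elements of $\Theta_{\tilde k}$ and neither contains the other, the sine of the angle between them is at least $\rho^{-1/k}$.

Take $\tilde k=n$, $k=2n$ and $\rho=R^n$, so that $\rho^{1/k}=R^{1/2}$. Replace $v$ by its real part. Then (H1) and (H2) hold for large $R$. For $V\ne\{0\}$ we have
$$\operatorname{dist}(\theta,V)=|\theta|\sin\angle(\mathbb R\theta,V)\ge R^{-1/2}R^{-1/2}.$$
For $V=\{0\}$ the distance is $|\theta|\ge R^{-1/2}$. So B and C alone imply (H).

**Examples.** Every real trigonometric polynomial satisfies (H). Take $v=b$; then $\Theta_n$ is a finite set independent of $R$. This includes $\cos x_1+\cos(\sqrt2x_1)+\cos(x_1+x_2)$, which violates Condition A.

Every smooth periodic $b$ also satisfies (H). Take for $v$ its Fourier sum over $|\theta|\le R^{1/(2d)}$. The distance in (H3) is a ratio of volumes of two nondegenerate lattice parallelepipeds, so it is at least $c\,(nR^{1/(2d)})^{-d}\ge R^{-1}$ for large $R$.

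### What is new

The main novelty is the proof. It uses no gauge transform, pseudodifferential calculus, resonance zones or propagation of singularities. No logarithmic terms arise, and no expansions have to be glued together. The new step is Lemma 2: after truncation, the heat trace is $t^{-d/2}$ times an entire function of exponential type. The proof needs neither Condition A nor Condition D. To my knowledge, the removal of Condition A is new.

Several ideas come from earlier work.

- The use of the Besicovitch space follows [Sh, PS12], and truncations in momentum space appear in [Pa].
- The principle that momentum stays localized for a very long time is central in [Iv].
- Lemma 3 is a variant of the cluster lemma for lattice points on spheres, associated with Connes, Granville–Spencer and Bourgain; see [Co], [Bo] and [BR, §2].
- Lemma 4 uses a decay estimate of Combes–Thomas type [CT].

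All four lemmas are proved below. Besides the spectral theorem, the Feynman–Kac formula and basic properties of almost periodic functions, we use three classical facts.

**(F1)** [Sh, §2] If $h_t(x,y)$ is the kernel of $e^{-tH}$, then $\int e^{-t\lambda}\,dN(\lambda)=\mathbf M_x\,h_t(x,x)$ for $t>0$.

**(F2)** [SW, Ch. I, Cor. 1.26] If $g\in L^1(\mathbb R^d)$ is continuous and $\hat g(\xi)=\int g(y)e^{i\xi\cdot y}dy$ is nonnegative, then $g(0)=(2\pi)^{-d}\int\hat g$.

**(F3)** (Paley–Wiener–Schwartz) An entire function that is $O(e^{\sigma|\tau|})$ on $\mathbb C$ and polynomially bounded on $\mathbb R$ is the Fourier transform of a distribution supported in $[-\sigma,\sigma]$. This follows from the $L^2$ version [Ru, Thm. 19.3] by subtracting a Taylor polynomial and dividing by a power of $\tau$.

## 2. Plane waves and the truncation

Let $\mathcal B$ be the Besicovitch space, the completion of the almost periodic functions for the inner product $\langle f,g\rangle=\mathbf M(f\bar g)$. The functions $e_\gamma(x)=e^{i\gamma\cdot x}$, $\gamma\in\mathbb R^d$, form an orthonormal basis. We write $\mathbf 1=e_0$.

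Multiplication by an almost periodic function $f$ has norm at most $\|f\|_\infty$ on $\mathcal B$. Define self-adjoint operators $D=(D_1,\dots,D_d)$ by $De_\gamma=\gamma e_\gamma$. On $\mathcal A$ they act as $-i\nabla$. For $\xi\in\mathbb R^d$ put
$$
H(\xi)=|D+\xi|^2+b=|\xi|^2+2\xi\cdot D+H(0).
$$
This operator is self-adjoint on the domain of $|D|^2$, and it preserves $\mathcal A$.

For $L\ge1+\beta$, let $P=P_L$ be the orthogonal projection onto the closed span of $\{e_\gamma:|\gamma|\le L\}$. The truncated operator is
$$
H_L(\xi)=PH(\xi)P,\qquad\text{acting in }P\mathcal B .
$$
It is bounded and self-adjoint.

Let $\mu_\xi$ and $\mu^L_\xi$ be the spectral measures of $H(\xi)$ and $H_L(\xi)$ for the vector $\mathbf 1$. They are probability measures on $[-\beta,\infty)$. They depend weakly continuously on $\xi$, because the resolvents are norm continuous in $\xi$. For a measure $\mu$ we abbreviate $\mu((-\infty,\lambda])$ to $\mu(\lambda)$.

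The following formula is standard.

**Lemma 1.** $\displaystyle N(\lambda)=(2\pi)^{-d}\int_{\mathbb R^d}\mu_\xi(\lambda)\,d\xi$.

*Proof.* Fix $t>0$. The Feynman–Kac formula reads
$$
h_t(x,x+y)=(4\pi t)^{-d/2}e^{-|y|^2/4t}\;\mathbb E\exp\Big(-\int_0^t b\big(x+\tfrac st y+\omega(s)\big)\,ds\Big),
$$
where $\omega$ is a Brownian bridge from $0$ to $0$. So $h_t(x,x+y)$ is almost periodic in $x$. Uniformly in $x$, it is continuous in $y$ and bounded by a Gaussian in $y$. Hence $g(y)=\mathbf M_x\,h_t(x,x+y)$ is continuous and integrable.

The function $\int h_t(\cdot,y)e_\xi(y)\,dy$ equals $e^{-tH(0)}e_\xi$. Indeed, $e^{s\Delta}=e^{-s|D|^2}$ on almost periodic functions, so both are given by the same Dyson series in powers of $b$. This series converges uniformly, and hence in $\mathcal B$.

Multiplication by $e_\xi$ is unitary and conjugates $H(0)$ to $H(\xi)$. Therefore
$$
\hat g(\xi)=\langle e^{-tH(0)}e_\xi,e_\xi\rangle=\int e^{-t\lambda}\,d\mu_\xi(\lambda)\ge0 .
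$$
By (F1) and (F2), the measures $dN$ and $(2\pi)^{-d}\int\mu_\xi\,d\xi$ both have Laplace transform $g(0)$ at $t$. Since $t>0$ is arbitrary, they coincide. ∎

We define the truncated integrated density of states by
$$
N_L(\lambda)=(2\pi)^{-d}\int_{\mathbb R^d}\mu^L_\xi(\lambda)\,d\xi .
$$

## 3. The truncated density of states is a convergent series

This section does not use (H).

**Lemma 2.** *There are real numbers $c_j(L)$ and a constant $C=C(d)$ such that*
$$
N_L(\lambda)=\sum_{j=0}^\infty c_j(L)\,\lambda^{d/2-j}\quad\text{for }\lambda>4L^2,\qquad |c_j(L)|\le C\,(11L^2)^j. \tag{1}
$$
*There are also real numbers $c_j$, with $c_0$ as in the Theorem, such that $c_j(L)=c_j+O(L^{-p})$ as $L\to\infty$, for all fixed $j$ and $p$.*

*Proof.* **Step 1: the heat trace.** Put $Z(t)=\int e^{-t\lambda}\,dN_L(\lambda)$. For $t>0$, the substitution $\xi=y/\sqrt t$ gives $Z(t)=t^{-d/2}G(\sqrt t)$, where
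$$
G(s)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-|y|^2}\Big\langle\exp\big(-P\,[\,2s\,y\cdot D+s^2H(0)\,]\,P\big)\mathbf 1,\mathbf 1\Big\rangle\,dy. \tag{2}
$$
For every complex $s$, the operator in the exponent has norm at most
$$
2|s||y|L+|s|^2(L^2+\beta)\le\tfrac12|y|^2+4L^2|s|^2 .
$$
So $G$ is entire and $|G(s)|\le e^{4L^2|s|^2}$. The substitution $y\mapsto-y$ shows that $G$ is even. Thus $G(s)=F(s^2)$ with $F$ entire, and
$$
Z(t)=t^{-d/2}F(t),\qquad |F(t)|\le e^{\sigma|t|},\qquad \sigma=4L^2. \tag{3}
$$
The identity in (3) extends analytically to $\operatorname{Re}t>0$.

**Step 2: Paley–Wiener.** Since $dN_L$ is a positive measure, $|F(t)|\le|t|^{d/2}Z(1)$ on the line $\operatorname{Re}t=1$. By (F3), the function $\tau\mapsto F(1+i\tau)$ is the Fourier transform of a distribution in a variable $E$, supported in $[-\sigma,\sigma]$. Multiplying it by $e^E$, we get a distribution $T$ supported in $[-\sigma,\sigma]$ with
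$$
F(t)=\big(T(E),e^{-tE}\big).
$$
Let $\phi(\lambda)=\lambda_+^{d/2}/\Gamma(\frac d2+1)$, whose Laplace transform is $t^{-d/2-1}$. By (3), both $N_L$ and $T*\phi$ have Laplace transform $t^{-d/2-1}F(t)$ on $\operatorname{Re}t=1$. Hence $N_L=T*\phi$ as distributions.

On $(\sigma,\infty)$ the function $T*\phi$ is smooth and $N_L$ is monotone, so they agree pointwise there. For $\lambda>\sigma$, the binomial series of $(\lambda-E)^{d/2}$ converges, with all its $E$-derivatives, uniformly near $[-\sigma,\sigma]$. Since $(T,(-E)^j)=F^{(j)}(0)$, we obtain
$$
N_L(\lambda)=\frac{\big(T(E),(\lambda-E)^{d/2}\big)}{\Gamma(\frac d2+1)}=\sum_{j=0}^\infty c_j(L)\lambda^{d/2-j},\qquad c_j(L)=\binom{d/2}{j}\frac{F^{(j)}(0)}{\Gamma(\frac d2+1)}. \tag{4}
$$
These coefficients are real, and $F(0)=(4\pi)^{-d/2}$. For $j\ge1$, Cauchy's estimate on $|t|=j/\sigma$ gives
$$|F^{(j)}(0)|\le j!\,(e\sigma/j)^j\le(11L^2)^j.$$
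The binomial coefficients are bounded in $j$, so (1) follows.

**Step 3: the coefficients converge.** Expand the exponential in (2). This shows that $c_j(L)$ is a finite linear combination, with coefficients independent of $L$, of numbers
$$
\langle PX_1PX_2\cdots PX_k\mathbf 1,\mathbf 1\rangle,\qquad k\le2j,\quad X_i\in\{D_1,\dots,D_d,H(0)\}.
$$
Define $c_j$ to be the same combination with every $P$ deleted. We have
$$
PX_1\cdots PX_k\mathbf 1-X_1\cdots X_k\mathbf 1=\sum_{i=1}^k(PX_1)\cdots(PX_{i-1})(P-I)f_i,
$$
where $f_i=X_i\cdots X_k\mathbf 1\in\mathcal A$ does not depend on $L$. Now $\|PX_i\|\le2L^2$, while $\|(P-I)f_i\|\le L^{-2q}\|\Delta^qf_i\|$ for every $q\in\mathbb N$. Hence $c_j(L)-c_j=O(L^{-p})$ for every $p$. ∎

## 4. The truncation barely changes the resolvent

The only geometry we need is that a path with steps in $\Theta_n$ cannot travel far inside a thin spherical shell. The bound does not depend on the radius of the shell.

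**Lemma 3.** *Let $R\ge4d$, let $\Theta_n$ satisfy (H2) and (H3), and let $E\in\mathbb R$. Suppose that $\zeta_0,\dots,\zeta_l\in\mathbb R^d$ satisfy $\big||\zeta_i|^2-E\big|\le R$, and that all steps $\theta_i=\zeta_i-\zeta_{i-1}$ lie in $\Theta_n$. Then $|\zeta_l-\zeta_0|\le R^{4d}$.*

*Proof.* First let $y=\sum a_i\omega_i$, where the $\omega_i\in\Theta_n$ are linearly independent. Applying (H3) to $\omega_i$ and the span of the other vectors gives $|a_i|\le R|y|$. Since $|y|^2=\sum a_i\,y\cdot\omega_i$, it follows that
$$
|y|\le dR\,\max_i|y\cdot\omega_i|. \tag{5}
$$

We prove by induction on $m$ that $|\zeta_l-\zeta_0|\le R^{4m}$ whenever the span $V$ of the steps has dimension at most $m$. This is trivial if $V=\{0\}$.

Otherwise, let $r$ be the first index such that $\theta_1,\dots,\theta_r$ span $V$, and let $1\le i\le r$. The steps of $\zeta_0,\dots,\zeta_{i-1}$ span a proper subspace of $V$. So $|\zeta_{i-1}-\zeta_0|\le R^{4m-4}$ by induction. Also
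$$
|\zeta_{i-1}\cdot\theta_i|=\tfrac12\Big||\zeta_i|^2-|\zeta_{i-1}|^2-|\theta_i|^2\Big|\le R+\tfrac12R^2\le R^2 .
$$
Therefore $|\zeta_0\cdot\theta_i|\le R^2+R^{4m-3}\le2R^{4m-2}$.

Choose a basis of $V$ among $\theta_1,\dots,\theta_r$. By (5), the orthogonal projection of $\zeta_0$ onto $V$ has length at most $2dR^{4m-1}\le\frac12R^{4m}$. Reversing the path gives the same bound for the projection of $\zeta_l$. Since $\zeta_l-\zeta_0\in V$, the claim follows. ∎

**Lemma 4.** *Assume (H), and let $p\in\mathbb N$. There is $L_p$ such that for all $L\ge L_p$, all $\xi\in\mathbb R^d$, and all $z=E+i\eta$ with $\eta>0$,*
$$
\big\|(H(\xi)-z)^{-1}\mathbf 1-(H_L(\xi)-z)^{-1}\mathbf 1\big\|\le L^{-p}\eta^{-2}.
$$

*Proof.* Put $R=L^{1/(5d)}$, $m=5dp+1$ and $n=2m$. For large $L$, take $v$ and $\Theta$ from (H); then $\|v\|_\infty\le\beta+1$. Let
$$
H'=|D+\xi|^2+v,\qquad u=(H'-z)^{-1}\mathbf 1,\qquad\text{so that }\|u\|\le\eta^{-1}.
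$$
We cut off $u$ to obtain a single vector that nearly solves both resolvent equations.

**The cluster.** Call $\gamma\in\mathbb R^d$ *singular* if $\big||\gamma+\xi|^2-E\big|\le R$. Let $\mathcal C$ be the set of endpoints of paths $0=\gamma_0,\gamma_1,\dots,\gamma_l$, with $l\ge0$, whose steps lie in $\Theta_n$ and for which $\gamma_1,\dots,\gamma_l$ are singular. Lemma 3, applied to $\xi+\gamma_1,\dots,\xi+\gamma_l$, shows that $|\gamma|\le R+R^{4d}$ on $\mathcal C$. Hence
$$
|\gamma|\le2R+R^{4d}\le L\qquad\text{for }\gamma\in\mathcal C+\Theta_m. \tag{6}
$$

**Decay away from the cluster.** Define the layers
$$\Lambda_0=\mathcal C,\qquad \Lambda_j=(\mathcal C+\Theta_j)\setminus(\mathcal C+\Theta_{j-1})\quad(j\ge1).$$
Let $u_j$ be the part of $u$ with frequencies in $\Lambda_j$. Multiplication by $v$ shifts frequencies by elements of $\Theta=-\Theta$. It therefore couples each layer only to itself and to the adjacent layers.

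For $1\le j\le n$, the layer $\Lambda_j$ contains neither $0$ nor any singular point, since such a point would belong to $\mathcal C$. Restricting the equation $(|D+\xi|^2-z)u=\mathbf 1-vu$ to $\Lambda_j$ thus gives
$$
\|u_j\|\le\kappa\max\big(\|u_{j-1}\|,\|u_j\|,\|u_{j+1}\|\big),\qquad \kappa=\frac{3(\beta+1)}R,\qquad 1\le j\le2m .
$$
Starting from $j=m$ or $j=m+1$, we can apply this inequality $m$ times. Hence
$$
\|u_m\|,\ \|u_{m+1}\|\le\kappa^m\eta^{-1}. \tag{7}
$$

**The cutoff.** Let $\chi$ be the projection onto the frequencies in $\mathcal C+\Theta_m$, and put $w=\chi u$. This projection commutes with $|D+\xi|^2$ and fixes $\mathbf 1$. Therefore
$$
(H'-z)w-\mathbf 1=[v,\chi]u=(I-\chi)\,v\,u_m-\chi\,v\,u_{m+1}.
$$
By (7) and (H1), the vector $f=(H(\xi)-z)w-\mathbf 1$ satisfies
$$
\|f\|\le\big(2(\beta+1)\kappa^m+R^{-2m}\big)\eta^{-1}\le\tfrac12L^{-p}\eta^{-1}.
$$
The last inequality holds for large $L$, independently of $\xi$ and $z$, because $R^{-m}=L^{-p}/R$.

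By (6) we have $Pw=w$, so also $(H_L(\xi)-z)w-\mathbf 1=Pf$. Thus $(H(\xi)-z)^{-1}\mathbf 1$ and $(H_L(\xi)-z)^{-1}\mathbf 1$ both lie within $\|f\|/\eta$ of $w$. ∎

## 5. Proof of the Theorem

Fix $K\ge1$. For large $\lambda$ put
$$
L=\lambda^{1/4},\qquad\delta=\lambda^{-K}.
$$
Constants below may depend on $b$, $d$ and $K$, but not on $\lambda$ or $\xi$.

**Step 1: from resolvents to spectral measures.** For a probability measure $\mu$ on $[-\beta,\infty)$ and $x>0$, put
$$
J_\mu(x)=\frac1\pi\int_{-\beta-1}^{x}\operatorname{Im}\int\frac{d\mu(s)}{s-E-i\delta^2}\;dE .
$$
This is the probability that $-\beta-1\le X+\delta^2Y\le x$, where $X$ has law $\mu$ and $Y$ is an independent standard Cauchy variable. The event $|\delta^2Y|>\delta$ has probability at most $\delta$, and $\delta\le1$. Hence
$$
\mu(x-\delta)-\delta\le J_\mu(x)\le\mu(x+\delta)+\delta. \tag{8}
$$
Apply Lemma 4 with $\eta=\delta^2$ and $p=20K+4$. For $x=\lambda\pm\delta$ it gives
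$$|J_{\mu_\xi}(x)-J_{\mu_\xi^L}(x)|\le\lambda L^{-p}\delta^{-4}=\delta.$$
Combining this with (8) for both measures, we get, for every $\xi$,
$$
\mu^L_\xi(\lambda-2\delta)-3\delta\le\mu_\xi(\lambda)\le\mu^L_\xi(\lambda+2\delta)+3\delta. \tag{9}
$$

**Step 2: large momenta.** Let $|\xi|\ge2\sqrt\lambda$. Then $H_L(\xi)\ge(|\xi|-L)^2-\beta>2\lambda$, so $\mu^L_\xi(\lambda\pm2\delta)=0$.

For the untruncated operator, $(H(\xi)-|\xi|^2)^k\mathbf 1$ is a polynomial in $\xi$ of degree at most $k$, with coefficients in $\mathcal A$. Chebyshev's inequality gives
$$
\mu_\xi(\lambda)\le\big(\tfrac12|\xi|^2\big)^{-2k}\,\big\|(H(\xi)-|\xi|^2)^k\mathbf 1\big\|^2\le C_k|\xi|^{-2k}.
$$
With $k=K+d$, the integral of this over $|\xi|\ge2\sqrt\lambda$ is $O(\lambda^{d/2-K})$.

**Step 3: conclusion.** Integrate (9) over $|\xi|<2\sqrt\lambda$. By Step 2 and Lemma 1,
$$
N_L(\lambda-2\delta)-C\lambda^{d/2-K}\le N(\lambda)\le N_L(\lambda+2\delta)+C\lambda^{d/2-K}. \tag{10}
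$$
Now evaluate the series (1) at $\lambda\pm2\delta$. Since $L^2/\lambda=\lambda^{-1/2}$, the terms with $j\ge2K$ sum to $O(\lambda^{d/2-K})$. In each of the finitely many other terms, we may replace $c_j(L)$ by $c_j$ (Lemma 2) and $\lambda\pm2\delta$ by $\lambda$, with an error $O(\lambda^{d/2-K})$. So both outer expressions in (10) equal
$$
\sum_{j=0}^{2K-1}c_j\lambda^{d/2-j}+O(\lambda^{d/2-K}).
$$
The terms with $j\ge K$ are absorbed in the remainder. This proves the Theorem. ∎

**The coefficients.** Formulas (2) and (4), with $P$ deleted, give
$$
c_j=\frac{(2\pi)^{-d}}{\Gamma(\frac d2+1-j)}\int_{\mathbb R^d}e^{-|y|^2}\,[s^{2j}]\;\mathbf M\big(\exp(2is\,y\cdot\nabla-s^2H)\,\mathbf 1\big)\,dy,
$$
where $[s^{2j}]$ extracts a coefficient of the formal power series in $s$. In particular,
$$
c_1=-\tfrac d2\,c_0\,\mathbf M(b),\qquad c_2=\tfrac{d(d-2)}8\,c_0\,\mathbf M(b^2),
$$
and $c_j=0$ when $d$ is even and $j>d/2$. This agrees with [KP, PS12].

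## References

[Bo] J. Bourgain, *Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schrödinger equations*, Ann. of Math. 148 (1998), 363–439.

[BR] J. Bourgain, Z. Rudnick, *On the nodal sets of toral eigenfunctions*, arXiv:1003.1743.

[Co] B. Connes, *Sur les coefficients des séries trigonométriques convergentes sphériquement*, C. R. Acad. Sci. Paris Sér. A 283 (1976), 159–161.

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[GPS] J. Galkowski, L. Parnovski, R. Shterenberg, *Classical wave methods and modern gauge transforms: spectral asymptotics in the one dimensional case*, arXiv:2207.08245.

[HP] M. Hitrik, I. Polterovich, *Regularized traces and Taylor expansions for the heat semigroup*, J. London Math. Soc. 68 (2003), 402–418.

[Iv] V. Ivrii, *Complete semiclassical spectral asymptotics for periodic and almost periodic perturbations of constant operators*, arXiv:1808.01619.

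[KP] E. Korotyaev, A. Pushnitski, *On the high-energy asymptotics of the integrated density of states*, Bull. London Math. Soc. 35 (2003), 770–776.

[LMPPS] J. Lagacé, S. Morozov, L. Parnovski, B. Pfirsch, R. Shterenberg, *The almost periodic gauge transform: an abstract scheme with applications to Dirac operators*, arXiv:2106.01888.

[MPS] S. Morozov, L. Parnovski, R. Shterenberg, *Complete asymptotic expansion of the integrated density of states of multidimensional almost-periodic pseudo-differential operators*, arXiv:1204.1076.

[Pa] L. Parnovski, *Bethe–Sommerfeld conjecture*, Ann. Henri Poincaré 9 (2008), 457–508.

[PS09] L. Parnovski, R. Shterenberg, *Asymptotic expansion of the integrated density of states of a two-dimensional periodic Schrödinger operator*, Invent. Math. 176 (2009), 275–323.

[PS12] L. Parnovski, R. Shterenberg, *Complete asymptotic expansion of the integrated density of states of multidimensional almost-periodic Schrödinger operators*, Ann. of Math. 176 (2012), 1039–1096; arXiv:1004.2939.

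[PS16] L. Parnovski, R. Shterenberg, *Complete asymptotic expansion of the spectral function of multidimensional almost-periodic Schrödinger operators*, Duke Math. J. 165 (2016), 509–561; arXiv:1401.0769.

[Ru] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[Sa] A. V. Savin, *Asymptotic expansion of the density of states for one-dimensional Schrödinger and Dirac operators with almost periodic and random potentials* (Russian), Sb. Nauchn. Tr., I.F.T.P., Moscow, 1988.

[Sh] M. A. Shubin, *The spectral theory and the index of elliptic operators with almost periodic coefficients*, Russian Math. Surveys 34:2 (1979), 109–157.

[ShSh] D. Shenk, M. A. Shubin, *Asymptotic expansion of the state density and the spectral function of a Hill operator*, Math. USSR-Sb. 56 (1987), 473–490.

[SW] E. M. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
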